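# Boundary fusion in the Baxterized affine Hecke algebra: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Babichenko and Regelskis [BR] constructed fused boundary operators in the affine Hecke algebra for all standard tableaux. They obtained reflection equations, commuting transfer matrices and two families of functional relations. We give a short proof of all these results that does not use the fusion procedure for idempotents. Both functional relations are specialisations of one identity, which is proved by expanding a product between two symmetrizers. We also show that the proposition from which [BR] deduce commutativity is false, and we prove commutativity without it.

## 1. The theorem

Let $q\in\mathbb C^\times$ not be a root of unity. Put $\lambda=q-q^{-1}$ and $[m]=(q^m-q^{-m})/\lambda$.

Fix $j\ge1$ and shift all indices of [BR] by $j-1$. Thus $\mathcal A_k$ is the affine Hecke algebra $\hat{\mathcal H}_{j-1+k}$ (with $\hat{\mathcal H}_0=\mathbb C$), our $\sigma_i$ is their $\sigma_{j-1+i}$, and $K(x)$ is their $\tau_j(x)$. We use only the following standard data [IO, DJ], which are also the starting point of [BR].

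**Generators.** The element $\sigma_i\in\mathcal A_{i+1}$ commutes with $\mathcal A_{i-1}$. The $\sigma_i$ satisfy the braid relations and $\sigma_i-\sigma_i^{-1}=\lambda$. Put
$$X_i(x)=\sigma_i+\frac{\lambda x}{1-x}=\sigma_i^{-1}+\frac{\lambda}{1-x}.\tag{1}$$
Then $X_i(x)X_i(1/x)$ is a nonzero scalar function, and
$$X_d(x)X_{d\pm1}(xy)X_d(y)=X_{d\pm1}(y)X_d(xy)X_{d\pm1}(x).\tag{2}$$
The element $K(x)\in\mathcal A_1$ satisfies
$$X_1(x/y)K(x)X_1(xy)K(y)=K(y)X_1(xy)K(x)X_1(x/y).\tag{3}$$
Spectral parameters are indeterminates, or nonzero constant multiples of them. We expand $K(x)$ as a power series in $x$ and invert nonzero scalar polynomials.

**Traces.** Each $\operatorname{Tr}_k:\mathcal A_k\to\mathcal A_{k-1}$ is an $\mathcal A_{k-1}$-bimodule map. For $Z\in\mathcal A_k$ and $Z'\in\mathcal A_{k+1}$,
$$\operatorname{Tr}_k1=Q_0,\quad \operatorname{Tr}_{k+1}\sigma_k^{\pm1}=Q_\pm,\quad \operatorname{Tr}_{k+1}(\sigma_kZ\sigma_k^{-1})=\operatorname{Tr}_kZ,\quad \operatorname{Tr}_k\operatorname{Tr}_{k+1}[\sigma_k,Z']=0.$$
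Here $Q_+-Q_-=\lambda Q_0$, and $b=Q_+/Q_-\in\mathbb C^\times$. Write $\operatorname{Tr}_k^l=\operatorname{Tr}_k\cdots\operatorname{Tr}_l$ and $\langle Z\rangle_m=\operatorname{Tr}_1^mZ$. The axioms give *cyclicity*: $\operatorname{Tr}_k^l(hZ)=\operatorname{Tr}_k^l(Zh)$ when $h$ is a polynomial in $\sigma_k,\dots,\sigma_{l-1}$.

**Idempotents** (see [DJ] or [IMO, §2]). Let $H_m$ be generated by $\sigma_1,\dots,\sigma_{m-1}$. Let $h\mapsto h^{(n)}$ be the shift $\sigma_i\mapsto\sigma_{i+n}$, and let $\chi$ be the character $\sigma_i\mapsto q$. Put $J_1=1$ and $J_{m+1}=\sigma_mJ_m\sigma_m$; the latter commutes with $H_m$.

A standard tableau $T$ of size $m$ has contents $c(T)=(c_1,\dots,c_m)$, where $c_k=q^{2(\text{column}-\text{row})}$ for the box containing $k$. Its idempotent $E_T\in H_m$ has these properties.

- $E_TJ_k=c_kE_T$ and $E_TH_mE_T=\mathbb CE_T$.
- If $T^+$ adds one box to $T$, then $E_{T^+}=E_T\,p(J_{m+1})$ for a polynomial $p$ with $p(c_{m+1})=1$. Also $E_T=\sum_{T^+}E_{T^+}$.
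- The one-row idempotent $E_m$ is proportional to $\sum_{w\in S_m}q^{\ell(w)}\sigma_w$, and $hE_m=E_mh=\chi(h)E_m$ for $h\in H_m$.

**The operators.** Let $u=(u_1,\dots,u_m)$ and $v=(v_1,\dots,v_n)$. Write $u\sqcup v$ for their concatenation and $u^*=(1/u_m,\dots,1/u_1)$. With products taken from left to right, define
$$B(u)=\prod_{k=1}^m X_{k-1}(u_1u_k)\cdots X_1(u_{k-1}u_k)\,K(u_k),$$
$$Y(u,v)=\prod_{k=1}^n X_{m+k-1}(u_1v_k)\cdots X_k(u_mv_k).$$
The operators $Y_{++},Y_{+-},Y_{-+}$ in the reflection equation of [BR] are $Y(u,v),Y(u,v^*),Y(v^*,u)$, with their $x,z$ absorbed into $u,v$.

The transfer matrix of $T$ is
$$t_T(x)=\langle E_TB(x\,c(T))\rangle_m\in\mathcal A_0 .$$
Write $t_m$ for the one-row tableau, and $t_{m,1}$ for the hook with rows $(1,\dots,m)$ and $(m+1)$. Put
$$t_m(x\,|\,z)=\langle E_mB(x,xq^2,\dots,xq^{2m-2})K(z)\rangle_m,$$
$$\phi(y)=\frac{1-q^{2m}y}{q^m(1-y)},\qquad \psi(y)=\phi(y)-[m+1]=-\frac{[m](q^2-y)}{q(1-y)}.$$

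**Theorem.** Let $m,n\ge1$.

**(A)** For all tuples $u,v$,
$$Y(v^*,u)\,B(u)\,Y(u,v)\,B(v)=B(v)\,Y(v,u)\,B(u)\,Y(u,v^*).$$

**(B)** Let $T,T'$ be standard tableaux of sizes $m,n$. Put $u=x\,c(T)$, $v=z\,c(T')$, $E=E_T$ and $F=E_{T'}$. Then
$$FE^{(n)}Y(v^*,u)\cdot EB(u)\cdot F^{(m)}Y(u,v)\cdot FB(v)=FB(v)\cdot E^{(n)}Y(v,u)\cdot EB(u)\cdot Y(u,v^*).$$

**(C)** The one-row transfer matrices satisfy
$$[m+1]\,t_{m+1}(x)=t_m(x)\,t_1(xq^{2m})+Q_+\frac{q^m[m](q^2-q^{2m}x^2/b)}{q^2-q^{4m}x^2}\;t_m(x\,|\,xq^{2m}).$$

**(D)** The hook transfer matrices satisfy
$$t_m(xq)\,t_1(x/q)=\phi(x^2/b)\,t_{m+1}(x/q)+\psi(x^2/b)\,t_{m,1}(xq).$$

**(E)** $[t_T(x),t_{T'}(z)]=0$ for all standard tableaux $T,T'$.

These are Theorems 4.1, 4.2, 5.1, 5.2 and Corollary 5.2 of [BR]. Parts (C)–(E) are what [BR] call their main results.

The antisymmetric cases of (C) and (D) are included. Replacing $q$ by $-q^{-1}$ fixes $\lambda$, hence the algebra, $X_i$, $K$ and the traces, and it transposes all tableaux. In (D) one also replaces $x$ by $-x$.

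## 2. Previous work and what is new

The reflection equation and its transfer matrices are due to Cherednik [Ch] and Sklyanin [Sk]. Mezincescu and Nepomechie [MN] developed fusion for open chains. In the Hecke algebra, the one-box case is due to Isaev and Ogievetsky [IO]. Isaev [Is] treated one-row tableaux and proved a companion of (D). Appel and Vlaar [AV] obtain commuting boundary transfer matrices for quantum symmetric pairs from universal K-matrices, a different setting from the abstract traces used here.

**The new points are the following.**

1. *One identity gives both (C) and (D).* In [BR], (C) is proved by removing nested traces one at a time and summing the remainders. Part (D) has a separate proof, through the fusion formula for the hook idempotent. The companion relation [Is, Proposition 1] needs a further product identity to treat the hook. Here both parts come from equation (12), which holds for two independent spectral parameters. There is no remainder sum and no computation with the hook idempotent.

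2. *The fusion theorem is not needed.* The proofs of (B) and (D) in [BR] rest on the theorem of [IMO] that recovers $E_T$ by consecutive evaluations of a singular product. We use no such evaluations, no longest elements and no hook lengths.

3. *Part (E) receives a valid proof.* In [BR] it is a corollary of their Proposition 5.3, which is false (§7).

**Several ingredients are known**, and we reprove them in full. Lemma 1 is the move that slides a crossing through a triangle. It is an instance of Cherednik's root-system formalism and appears, for example, in [LV, Theorem 1.8] and the proof of [GGMW, Proposition 4.1]. It replaces the four-step double induction by which [BR] prove (A), but I claim no new idea for (A) on its own. Lemma 2 is a form of [IMO, Lemma 3.1] without longest elements. Lemma 4 is the crossing relation of [IO]. The dual boundary operator in §6 is Sklyanin's device.

## 3. The exchange relation and the proof of (A)

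Place $X_{k-i}(u_iu_k)$ in cell $(i,k)$ for $i<k$, and $K(u_i)$ in cell $(i,i)$. Then $B(u)$ is this triangle read by columns.

If $i<i'$ and $k>k'$, the factors in cells $(i,k)$ and $(i',k')$ commute, because $k-i\ge k'-i'+2$. So the cells may be read in any order that extends the componentwise order. Cutting the triangle into two triangles and a rectangle gives
$$B(u\sqcup v)=B(u)\,Y(u,v)\,B(v).\tag{4}$$
Reading the rectangle by rows gives
$$Y(u,v)=\prod_{i=1}^m X_{m+1-i}(u_iv_1)\cdots X_{m+n-i}(u_iv_n).\tag{5}$$
By (5), $Y(v^*,u^*)$ is $Y(u,v)$ read backwards with inverted arguments. It is therefore a nonzero scalar multiple of $Y(u,v)^{-1}$.

**Lemma 1.** Let $1\le i<m$, let $r=u_i/u_{i+1}$, and let $s_i$ swap $u_i$ and $u_{i+1}$. Then
$$X_i(r)\,B(u)=B(s_iu)\,X_{m-i}(r).$$

*Proof.* For $m=2$ this is (3). Let $m\ge3$ and use induction.

If $i<m-1$, write
$$B(u)=B(u_1,\dots,u_{m-1})\cdot X_{m-1}(u_1u_m)\cdots X_1(u_{m-1}u_m)K(u_m).$$
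By induction, $X_i(r)$ passes the first factor, swaps $u_i$ with $u_{i+1}$ there, and becomes $X_d(r)$ with $d=m-1-i$. It commutes along until it meets $X_{d+1}(u_iu_m)X_d(u_{i+1}u_m)$. By (2) it swaps these two arguments and becomes $X_{m-i}(r)$, which commutes with the remaining factors.

If $i=m-1$, use (4) to write
$$B(u)=K(u_1)X_1(u_1u_2)\cdots X_{m-1}(u_1u_m)\cdot B(u_2,\dots,u_m).$$
By (2), $X_{m-1}(r)$ passes the first row, swaps its last two arguments, and becomes $X_{m-2}(r)$. Now apply induction. ∎

**Proof of (A).** By definition,
$$Y(v^*,u)=\prod_{i=1}^m X_{n+i-1}(u_i/v_n)\cdots X_i(u_i/v_1).$$
Pass these factors through $B(u\sqcup v)$ by Lemma 1, rightmost first. They move $u_m$ past $v_1,\dots,v_n$, then $u_{m-1}$, and so on, producing $B(v\sqcup u)$. Each $X_d$ comes out as $X_{m+n-d}$, so by (5) the outgoing product is $Y(u,v^*)$. Hence
$$Y(v^*,u)\,B(u\sqcup v)=B(v\sqcup u)\,Y(u,v^*).\tag{6}$$
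By (4), this is (A). ∎

## 4. Proof of (B)

Put $P_m=\sigma_m\cdots\sigma_1$, $N_m=\sigma_m^{-1}\cdots\sigma_1^{-1}$, and
$$L_m(w)=P_m-wN_m=(J_{m+1}-w)N_m.$$
The braid relations give $hL_m(w)=L_m(w)h^{(1)}$ for $h\in H_m$. Since $L_m(0)$ is invertible, $L_m(w)$ is invertible over $\mathbb C(w)$.

**Lemma 2.** For a standard tableau $T$ of size $m$,
$$(1-w)\,E_T\,X_m(w/c_m)\cdots X_1(w/c_1)=E_T\,L_m(w).$$

*Proof.* For $m=1$ this is (1). For $m>1$, let $T^-$ be $T$ without its last box. Then $E_T=E_TE_{T^-}$, and $E_{T^-}$ commutes with $X_m$. By induction the left side equals $E_TX_m(w/c_m)L_{m-1}(w)$.

Use the first form of (1) against $P_{m-1}$ and the second against $N_{m-1}$:
$$X_m(w/c_m)L_{m-1}(w)=L_m(w)+\frac{\lambda w}{c_m-w}(J_m-c_m)N_{m-1}.$$
Multiplying by $E_T$ kills the last term. ∎

For idempotents $e,f$, write $g:e\to f$ to mean $eg=egf$. Two rules are immediate.

- If $g:e\to f$ and $g':f\to f'$, then $gg':e\to f'$.
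- If $e_1,e_2$ commute and $g:e_i\to f_i$ for $i=1,2$, then $g:e_1e_2\to f_1f_2$.

**Lemma 3.** Let $u=x\,c(T)$ and $E=E_T$. For any $n$-tuple $v$ independent of $x$,
$$Y(u^*,v):E\to E^{(n)},\qquad Y(v,u):E^{(n)}\to E.$$

*Proof.* Apply Lemma 2 to the columns of $Y(u^*,v)$ in turn. This gives $EY(u^*,v)=\Lambda E^{(n)}$, where
$$\Lambda=\prod_{k=1}^n\frac{L_m(v_k/x)^{(k-1)}}{1-v_k/x}.$$
The first claim follows. Since $\Lambda$ is invertible, we also have $E^{(n)}Y(u^*,v)^{-1}=\Lambda^{-1}E$. As $Y(u^*,v)^{-1}$ is proportional to $Y(v^*,u)$ and $v$ is arbitrary, the second claim follows. ∎

**Proof of (B).** Lemma 3, applied to both tableaux, gives
$$Y(v^*,u):FE^{(n)}\to EF^{(m)}.\tag{7}$$
On the left side of (B), delete the last $F$ by Lemma 3, commute $F^{(m)}$ past $B(u)$, and delete $EF^{(m)}$ by (7). On the right side, delete $E$ by Lemma 3 and commute $E^{(n)}$ past $B(v)$. What remains is (A) multiplied on the left by $FE^{(n)}$. ∎

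## 5. Proof of (C) and (D)

This section does not use §4.

**Lemma 4.** For $k\ge0$ and $Z\in\mathcal A_{k+m}$,
$$\operatorname{Tr}_{k+2}^{k+m+1}\Big(X_{k+1}(a_1)\cdots X_{k+m}(a_m)\,Z\,X_{k+m}(b/a_m)\cdots X_{k+1}(b/a_1)\Big)=\operatorname{Tr}_{k+1}^{k+m}Z.$$

*Proof.* For $Z\in\mathcal A_l$, the two forms of (1) and the trace axioms give
$$\operatorname{Tr}_{l+1}\big(X_l(a)ZX_l(a')\big)=\operatorname{Tr}_lZ+\lambda\frac{Q_+-aa'Q_-}{(1-a)(1-a')}Z.$$
The last term vanishes when $aa'=b$. Apply this to the $m$ pairs of factors, innermost first. ∎

The next lemma is the key step.

**Lemma 5.** Let $h=(\sigma_1+\beta_1)\cdots(\sigma_m+\beta_m)$ with arbitrary scalars $\beta_i$. Then
$$E_m^{(1)}\,h\,E_m=[m+1]\,E_{m+1}+\big(\chi(h)-[m+1]\big)\,E_m^{(1)}E_m.$$

*Proof.* Put $h_0=\sum_{k=1}^{m+1}q^{1-k}\sigma_k\cdots\sigma_m$, where the last word is empty. These words are the minimal representatives of $S_{m+1}/S_m$, so $h_0E_m$ is proportional to $E_{m+1}$. The constant is $\chi(h_0)=[m+1]$.

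The full word $\sigma_1\cdots\sigma_m$ cancels in $h-h_0$. Every remaining word omits some $\sigma_k$, so it splits into two commuting parts. The part with indices below $k$ is absorbed by $E_m$, and the part with indices above $k$ by $E_m^{(1)}$. Hence
$$E_m^{(1)}(h-h_0)E_m=\chi(h-h_0)\,E_m^{(1)}E_m.$$
Add $E_m^{(1)}h_0E_m=[m+1]E_{m+1}$. ∎

Now let $x,z$ be independent, and put
$$u=(x,xq^2,\dots,xq^{2m-2}),\qquad y=xz/b,\qquad Z=E_mB(u),$$
$$G=E_mB(u\sqcup z)=Z\,X_m(u_1z)\cdots X_1(u_mz)\,K(z).\tag{8}$$

**Two consequences of Lemma 1.** For $i<m$ we have $X_i(u_i/u_{i+1})=\sigma_i+q^{-1}$. Hence $[2]Z=E_mB(s_iu)(\sigma_{m-i}+q^{-1})$, which gives $Z\sigma_{m-i}=qZ$. The same argument gives $G\sigma_{m+1-i}=qG$. Therefore
$$Z=ZE_m,\qquad G=E_m\,G\,E_m^{(1)}.\tag{9}$$

Next, take Lemma 1 for a tuple $w$ of $m+1$ independent parameters, multiply by $E_{m+1}$, and take the trace. By cyclicity, both $X$-factors act as the same nonzero scalar. So
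$$\langle E_{m+1}B(w)\rangle_{m+1}\ \text{ is symmetric in }w_1,\dots,w_{m+1}.\tag{10}$$

**The main identity.** Take $h=X_1\big(b/(u_mz)\big)\cdots X_m\big(b/(u_1z)\big)$. Since $\chi(X_i(a))=(q-a/q)/(1-a)$, the value $\chi(h)$ telescopes:
$$\chi(h)=\prod_{i=1}^m\frac{1-q^{2i}y}{q\,(1-q^{2i-2}y)}=\phi(y).\tag{11}$$
Lemma 4 and (8) give $\langle hG\rangle_{m+1}=t_m(x)t_1(z)$. By (9) and cyclicity, we may replace $h$ by $E_m^{(1)}hE_m$ in this trace. Lemma 5 then yields
$$\boxed{\,t_m(x)\,t_1(z)=[m+1]\,\langle E_{m+1}B(u\sqcup z)\rangle_{m+1}+\psi(y)\,\langle G\rangle_{m+1}.\,}\tag{12}$$

**Proof of (D).** Put $z=xq^{-2}$. By (10), the first trace in (12) is $t_{m+1}(xq^{-2})$. Since $E_m$ is the sum of $E_{m+1}$ and the hook idempotent,
$$\langle G\rangle_{m+1}=t_{m+1}(xq^{-2})+t_{m,1}(x).$$
Use $[m+1]+\psi=\phi$ and replace $x$ by $xq$. ∎

**Proof of (C).** In (8), $\operatorname{Tr}_{m+1}$ replaces $X_m(xz)$ by the scalar $Q_+(1-y)/(1-xz)$. By (9), the other $X$-factors then act on $Z$ through $\chi$. Their product telescopes to $q^{m-1}(1-xz)/(1-q^{2m-2}xz)$. Hence
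$$\psi(y)\,\langle G\rangle_{m+1}=-Q_+\frac{q^m[m](q^2-y)}{q^2-q^{2m}xz}\;t_m(x\,|\,z).$$
Substitute this into (12) and put $z=xq^{2m}$. ∎

The same proof works with $Ga$ in place of $G$ for any $a\in\mathcal A_1$. This gives the recurrence for the extended transfer matrices of [BR].

## 6. Proof of (E)

The constant $K=1$ also solves (3). Let $D(u)$ be $B(\sqrt b\,u^*)$ formed with $K=1$. It is an invertible element of $H_m$ over the field of rational functions. Put $S(u)=B(u)D(u)$.

Equation (6) for $K=1$ gives $Y(u,v^*)D(u\sqcup v)=D(v\sqcup u)Y(v^*,u)$. Together with (6) for $K$, this yields
$$Y(v^*,u)\,S(u\sqcup v)=S(v\sqcup u)\,Y(v^*,u).\tag{13}$$
Applying (4) to both $B$ and $D$ yields
$$S(v\sqcup u)=B(v)\,Y(v,u)\,S(u)\,Y(u^*,bv^*)\,D(v).\tag{14}$$

**Lemma 6.** Let $u=x\,c(T)$ and $E=E_T$. Then $S(u):E\to E$. Moreover, for any $n$-tuple $v$ independent of $x$,
$$S(v\sqcup u):E^{(n)}\to E^{(n)},\qquad S(u\sqcup v):E\to E.$$

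*Proof.* The first claim implies the second, by (14) and Lemma 3. The second implies the third, by Lemma 3, because (13) makes $S(u\sqcup v)$ proportional to $Y(u^*,v)S(v\sqcup u)Y(v^*,u)$.

We prove the first claim by induction on the size $m$. For $m=1$ we have $E=1$. Assume the lemma for $T$, and let $T^+$ add a box of content $c_{m+1}$. For a new indeterminate $z$, equation (13) gives
$$Y(u^*,z)\,S(z\sqcup u)=S(u\sqcup z)\,Y(u^*,z).$$
Put $w=z/x$ and multiply on the left by $(1-w)E$. Lemma 2 and the third claim for $T$ give
$$E(J_{m+1}-w)N_m\,S(z\sqcup u)=E\,S(u\sqcup z)\,(J_{m+1}-w)N_m.$$
All factors here are regular at $z=xc_{m+1}$, because the arguments of the $X$-factors in $S$ involve only products of parameters, never their ratios.

Specialise $z=xc_{m+1}$ and multiply on the left by $E_{T^+}$. The left side vanishes. So $g=E_{T^+}S(x\,c(T^+))$ satisfies $gJ_{m+1}=c_{m+1}g$. It also satisfies $gE=g$, by the third claim for $T$. Thus $gE_{T^+}=gE\,p(J_{m+1})=g$. ∎

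Now use the notation of (B), and put $s_T(x)=\langle ES(u)\rangle_m$.

*Reduction to $s_T$.* By Lemma 6 and cyclicity,
$$t_T(x)=\langle ES(u)\cdot ED(u)^{-1}E\rangle_m .$$
Since $EH_mE=\mathbb CE$, this is a scalar function times $s_T(x)$. So it suffices to show that the $s_T$ commute.

*The product as one trace.* Put $g=ES(u)Y(u^*,bv^*)$. Lemmas 3 and 6 give $g=gE^{(n)}$. By Lemma 3 and cyclicity,
$$\operatorname{Tr}_{n+1}^{n+m}\big(E^{(n)}Y(v,u)S(u)Y(u^*,bv^*)\big)=\operatorname{Tr}_{n+1}^{n+m}\big(E^{(n)}Y(v,u)\,g\big)=\operatorname{Tr}_{n+1}^{n+m}\big(Y(v,u)\,g\big).$$
Now $Y(u^*,bv^*)$ is $Y(v,u)$ read backwards with each argument $a$ replaced by $b/a$. So Lemma 4 removes the $n$ rows of $Y(v,u)$, outermost first, and the last trace equals $s_T(x)$.

This element lies in $\mathcal A_0$, so it commutes with $D(v)$. Put $e=EF^{(m)}$ and $f=FE^{(n)}$. Then (14) gives the first formula below, and the second follows by symmetry:
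$$\langle fS(v\sqcup u)\rangle_{m+n}=s_{T'}(z)\,s_T(x),\qquad \langle eS(u\sqcup v)\rangle_{m+n}=s_T(x)\,s_{T'}(z).$$

*The two traces agree.* Write $R=Y(v^*,u)$ and $S=S(u\sqcup v)$. By (7), $R:f\to e$. Exchanging the two tableaux in (7) gives $R^{-1}:e\to f$. By Lemma 6, $S:e\to e$. Equation (13) and cyclicity now give, with all traces over $m+n$ strands,
$$\langle fS(v\sqcup u)\rangle=\langle fRSR^{-1}\rangle=\langle fR\,eS\,eR^{-1}\rangle=\langle eR^{-1}fR\,eS\rangle=\langle eS\rangle.$$
This proves (E) and completes the proof of the theorem. ∎

## 7. The unprojected traces do not commute

Proposition 5.3 of [BR] asserts that the elements $\langle B(u)\rangle_m$ commute for arbitrary tuples $u$. Its proof moves $B(u)$ cyclically under the partial trace, which the axioms do not allow. The assertion is false whenever $Q_0\ne0$.

Use the unshifted indices of [BR], with $j=4$ and the free boundary $\tau_1(x)=1$. Put $\beta=\lambda a/(1-a)$ and $h=\sigma_1+\sigma_2+\sigma_3$. Then
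$$\tau_4(a)=(\sigma_3+\beta)(\sigma_2+\beta)(\sigma_1+\beta)^2(\sigma_2+\beta)(\sigma_3+\beta)=\beta^6+2\beta^5h+\dots+J_4 .$$
The trace of $B(a_1,a_2)$ is a nonzero scalar function times $\operatorname{Tr}_4(\tau_4(a_1)\tau_4(a_2))$. Suppose it commuted with $\operatorname{Tr}_4\tau_4(a_3)$ for generic $a_1,a_2,a_3$. Comparing coefficients of the three $\beta$'s, $\operatorname{Tr}_4(J_4h)$ would commute with $\operatorname{Tr}_4h$.

Since $J_4\sigma_3=\sigma_3J_3+\lambda J_4$, we have
$$\operatorname{Tr}_4(J_4h)=\operatorname{Tr}_4(J_4)\,(\sigma_1+\sigma_2+\lambda)+Q_+J_3,\qquad \operatorname{Tr}_4h=Q_0(\sigma_1+\sigma_2)+Q_+ .$$
The element $\operatorname{Tr}_4(J_4)$ commutes with $\sigma_1$ and $\sigma_2$, because $J_4$ does. So the commutator equals
$$Q_0Q_+[J_3,\sigma_2]=\lambda Q_0Q_+\,\sigma_2[\sigma_1,\sigma_2]\sigma_2\ne0 .$$
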